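\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Qn}{\mathsf{qn}}
\newcommand{\fin}{\mathrm{in}}
\newcommand{\fout}{\mathrm{out}}

\title{Planar Graphs of Maximum Degree $\Delta$ have\\
Queue Number at most $2\Delta-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a \emph{queue layout}, the vertices of a graph are placed on a line and its edges are distributed among \emph{queues}, none of which may contain two nested edges. The \emph{queue number} is the least number of queues for which this is possible. Bekos et al.\ showed that planar graphs of maximum degree $\Delta$ have queue number at most $32(2\Delta-1)^6-1$. The dependence on $\Delta$ was later made quadratic, and then removed. However, the best published bound for maximum degree three is still the bound of $33$ that holds for all planar graphs.

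We prove that $2\Delta-1$ queues suffice, and $2\Delta-3$ in the bipartite case. In particular, planar graphs of maximum degree three, four and five have layouts with five, seven and nine queues, respectively, and bipartite planar graphs of maximum degree three have layouts with three queues. The proof is self-contained and gives a polynomial-time algorithm.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Queue layouts were introduced by Heath, Leighton and Rosenberg~\cite{HLR92,HR92} as the first-in first-out counterpart of book embeddings. A \emph{$k$-queue layout} of a graph $G$ is a linear order of its vertices together with an assignment of its edges to $k$ \emph{queues}, such that no edge is nested in another edge of its queue. The smallest such $k$ is the \emph{queue number} $\Qn(G)$. One queue suffices for trees~\cite{HR92}, two for outerplanar graphs~\cite{HLR92}, and five for planar $3$-trees, some of which need four~\cite{ABGKP20}. A bound on the degree alone does not bound the queue number, not even for maximum degree three~\cite{Wood08}.

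Heath, Leighton and Rosenberg~\cite{HLR92} conjectured that a constant number of queues suffices for planar graphs. Following bounds of $\Oh(\log^2 n)$~\cite{BFP13} and $\Oh(\log n)$~\cite{Duj15} for $n$-vertex planar graphs, Bekos, F\"orster, Gronemann, Mchedlidze, Montecchiani, Raftopoulou and Ueckerdt~\cite{BFG19} proved the bound $32(2\Delta-1)^6-1$ for maximum degree $\Delta$. Dujmovi\'c, Morin and Wood~\cite{DMW19} showed that the same vertex order needs only $12\Delta^2+16\Delta+3$ queues. As remarked in~\cite{BFG19}, this quadratic analysis is tight up to a constant factor.

The conjecture was settled by Dujmovi\'c, Joret, Micek, Morin, Ueckerdt and Wood~\cite{DJMMUW20}, who derived a bound of $49$ from their product structure theorem. Bekos, Gronemann and Raftopoulou~\cite{BGR23} announced a bound of $42$. Pupyrev~\cite{Pup26} recently found a gap in their argument, and proved that $33$ queues suffice for planar graphs and $22$ for bipartite planar graphs. These constants are smaller than the bounds of~\cite{BFG19,DMW19} already for $\Delta=3$. So, to our knowledge, no published result benefits from small degree. Bekos, Gronemann and Raftopoulou~\cite{BGR23} proposed to study planar graphs of bounded degree, and of maximum degree three in particular.

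\subsection{Our Contribution}
We give a bound that is linear in $\Delta$ and has small constants.

\begin{theorem}\label{thm:main}
For $\Delta\ge3$, every planar graph $G$ of maximum degree at most $\Delta$ satisfies $\Qn(G)\le 2\Delta-1$.
\end{theorem}

Two queues can be saved in each of the following cases.

\begin{theorem}\label{thm:special}
Let $G$ be a planar graph of maximum degree at most $\Delta$. If $G$ is bipartite and $\Delta\ge3$, or if $G$ is maximal planar and $\Delta\ge4$, then $\Qn(G)\le2\Delta-3$.
\end{theorem}

Theorem~\ref{thm:main} improves the bounds of~\cite{BFG19,DMW19} for every $\Delta\ge3$, and the bound of $33$ for every $\Delta$ with $3\le\Delta\le16$. For larger $\Delta$ it gives no improvement over~\cite{Pup26}. In the bipartite case, Theorem~\ref{thm:special} improves the bound of $22$ for $3\le\Delta\le12$. The gain is largest in the case singled out in~\cite{BGR23}.

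\begin{corollary}\label{cor:cubic}
Planar graphs of maximum degree three have queue number at most five, and at most three if they are bipartite.
\end{corollary}

Dujmovi\'c, Morin and Wood~\cite{DMW19} proved the following: if the planar members of a hereditary graph class have queue number at most $k$, then its members of Euler genus $\gamma$ have queue number at most $3k+4\gamma$. Hence Theorem~\ref{thm:main} extends to surfaces.

\begin{corollary}
Graphs of Euler genus $\gamma$ and maximum degree $\Delta\ge3$ have queue number at most $4\gamma+6\Delta-3$.
\end{corollary}

\subsection{Proof strategy}
The shape of our layout is due to Bekos et al.~\cite{BFG19}. The layers of a breadth-first search (BFS) are cut into numbered groups, and the numbering becomes finer by a factor of $b=\Delta-1$ from one layer to the next. If the edges that lead from group $a$ to the next layer always end in one of the groups $ba,\dots,ba+2b-2$, then there are only $2b-1$ kinds of such edges. It remains to prevent nestings among edges that join the same two groups. To this end, the group of a vertex records how deeply its descendants are enclosed by non-tree edges. Following Dujmovi\'c, Morin and Wood~\cite{DMW19}, we measure this depth along a spanning tree of the dual graph.

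In both papers, the graph is first subdivided, and each non-tree edge then adds a fixed weight to the depth of everything it encloses. The weights have to be small, as otherwise the children of a vertex would be spread over too many groups. Small weights, however, leave many nested edges of the original graph within the same groups.

We replace addition by \emph{rounding}. A non-tree edge raises the depth exactly to the beginning of the next group, and has no effect if that point has been reached already. In this way each non-tree edge is separated from what it encloses, while all non-tree edges that end at a vertex together cost no more than one child of that vertex. We also define descendants through all edges between consecutive layers, rather than through tree edges only. With these two changes no subdivision is needed, and each kind of edge fits into one queue.

\subsection{Paper organization and overview}
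Section~\ref{sec:preliminaries} collects the facts about plane graphs that we need. In Section~\ref{sec:special} we define $b$-grouped graphs and lay them out with $2b+1$ queues. In Section~\ref{sec:general} we show that connected planar graphs of maximum degree $\Delta$ are $(\Delta-1)$-grouped, and we deduce Theorems~\ref{thm:main} and~\ref{thm:special}. The running time is analyzed in Section~\ref{sec:time}, and Section~\ref{sec:open} lists some questions that remain.

\section{Preliminaries}
\label{sec:preliminaries}

All graphs are finite and simple, except that dual graphs may have loops and parallel edges.

\subsection{Queue Layouts}
Two edges are \emph{independent} if they have no endvertex in common. Given a linear order $\prec$ of the vertices, edge $(u,v)$ \emph{nests} edge $(u',v')$ if $u\prec u'\prec v'\prec v$. Layouts of different connected components can be placed side by side. So we assume from now on that $G$ is connected and has at least one edge.

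\subsection{Layers and Chords}
Fix a planar drawing of $G$ and a \emph{root} $r$ on its outer face. The \emph{layer} $\ell(v)$ of a vertex $v$ is its distance from $r$. An edge is a \emph{level edge} if its endvertices lie in the same layer, and a \emph{binding edge} otherwise. If $(u,v)$ is any edge with $\ell(v)=\ell(u)+1$, then $v$ is a \emph{child} of $u$ and $u$ is a \emph{parent} of $v$. Thus a vertex may have several parents. The \emph{descendants} of $v$ are $v$ itself and the descendants of its children. For an edge $e=(u,v)$, let $\ell(e)=\max\{\ell(u),\ell(v)\}$. The endvertices of $e$ in layer $\ell(e)$ are its \emph{deep ends}. A level edge has two deep ends and a binding edge has one.

Fix a BFS-tree $T$ by joining every vertex other than $r$ to one of its parents. The edges outside $T$ are called \emph{chords}. For a chord $e$, let $C_e$ be the unique cycle in $T+e$. The vertices of $C_e$ lie on the two paths of $T$ from the endvertices of $e$ to $r$. Therefore,
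\begin{equation}\label{eq:cycle}
\text{every vertex of $C_e$ that is not a deep end of $e$ has layer less than $\ell(e)$.}
\end{equation}
Let $\fin(e)$ and $\fout(e)$ be the faces incident to $e$ that lie inside and outside $C_e$, respectively. It is a classical fact that the duals of the chords form a spanning tree $T^*$ of the dual graph. We root $T^*$ at the outer face. Since $e$ is the only chord on $C_e$, the faces inside $C_e$ are exactly those of the subtree of $T^*$ rooted at $\fin(e)$.

\subsection{The Tour around the Tree}
The \emph{tour} is the boundary of a sufficiently thin neighborhood of $T$, traversed once from a point of the outer face next to $r$. It avoids $T$ and crosses each chord twice, once next to each endvertex.

We associate with every edge $e=(u,v)$ two \emph{moments} of the tour, one \emph{at $u$} and one \emph{at $v$}. If $e$ is a chord, these are the moments at which the tour crosses $e$. If $e$ belongs to $T$, they are the beginning and the end of the first passage of the tour along $e$. All these moments can be taken to be distinct. Let $J_e$ be the interval between the two moments of $e$. If $e$ belongs to $T$, then $J_e$ contains no moment of another edge. The tour has the following properties.

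\begin{enumerate}
\item[(T.1)] \emph{If $u\ne v$ lie in the same layer, then all moments at $u$ precede all moments at $v$, or vice versa.} Indeed, the subtrees of $T$ rooted at $u$ and $v$ are visited in disjoint intervals. In the first case we write $u<_Tv$. This defines a linear order on each layer.

\item[(T.2)] \emph{Any two intervals $J_e$ and $J_{e'}$ are disjoint, or one contains the other.} This is clear if $e$ or $e'$ belongs to $T$. Otherwise, view the drawing on the sphere. The tour bounds a disk that avoids $T$, and the two chords traverse this disk without crossing.

\item[(T.3)] \emph{If $e$ is a chord and $J_e$ contains a moment at $w$, then $w$ lies on or inside $C_e$.} Indeed, the tour starts outside $C_e$ and crosses $C_e$ exactly at the two moments of $e$.
\end{enumerate}

\begin{lemma}\label{lem:opposite}
Let $e=(u,v)$ and $e'=(u',v')$ be independent edges with $\ell(u)=\ell(u')$ and $\ell(v)=\ell(v')$, such that $u<_Tu'$ and $v'<_Tv$. Then one of the two edges is a chord whose cycle has all deep ends of the other edge strictly inside.
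\end{lemma}
\begin{proof}
By T.1, some moment of $e$ precedes a moment of $e'$, and some moment of $e'$ precedes a moment of $e$. So $J_e$ and $J_{e'}$ are not disjoint. By T.2 one contains the other, say $J_{e'}\subseteq J_e$; the other case is symmetric. Then $e$ is a chord, and by T.3 both endvertices of $e'$ lie on or inside $C_e$. A deep end of $e'$ has layer $\ell(e')=\ell(e)$ and is not an endvertex of $e$. By~\eqref{eq:cycle}, it does not lie on $C_e$.
\end{proof}

\section{The Layout: $b$-Grouped Graphs}
\label{sec:special}

In this section we isolate the three properties on which our layout relies. Given an integer-valued function $g$ on the vertices of $G$ and an edge $e$, we write
\[
g(e)=\min\{g(v) : v \text{ is a deep end of } e\}.
\]

\begin{definition}\label{def:grouped}
Let $b\ge2$ be an integer. Graph $G$, with its drawing, root and BFS-tree, is \emph{$b$-grouped} if every vertex $v$ can be given an integer $g(v)$, its \emph{group}, such that:
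\begin{enumerate}
\item[(P.1)] if $v$ is a child of $u\ne r$, then $0\le g(v)-b\,g(u)\le2b-2$;
\item[(P.2)] if $(u,v)$ is a level edge, then $|g(u)-g(v)|\le1$;
\item[(P.3)] if $e$ is a chord and $w$ is a vertex of layer $\ell(e)$ strictly inside $C_e$, then $g(w)>g(e)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:layout}
If $G$ is $b$-grouped, then $\Qn(G)\le2b+1$. If, in addition, $G$ has no level edges, then $\Qn(G)\le2b-1$.
\end{lemma}
\begin{proof}
Let $\prec$ order the vertices by layer, within a layer by group, and within a group by $<_T$. We assign an edge $(u,v)$ with $u\prec v$ to a queue as follows.
\begin{itemize}
\item If $u=r$, it goes to $\mathcal B_0$.
\item If it is a binding edge and $u\ne r$, it goes to $\mathcal B_j$, where $j=g(v)-b\,g(u)$.
\item If it is a level edge, it goes to $\mathcal L_j$, where $j=g(v)-g(u)$.
\end{itemize}
By P.1 and P.2, only the queues $\mathcal B_0,\dots,\mathcal B_{2b-2}$ and $\mathcal L_0,\mathcal L_1$ are used. The last two are empty if there are no level edges.

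Suppose that $e=(u,v)$ and $e'=(u',v')$ lie in the same queue and that $u\prec u'\prec v'\prec v$. Then $\ell(u)\le\ell(u')$ and $\ell(v')\le\ell(v)$. The two edges are both binding or both level, so $\ell(v)-\ell(u)=\ell(v')-\ell(u')$. Hence $\ell(u)=\ell(u')$ and $\ell(v)=\ell(v')$. Since $r$ is alone in its layer, neither edge is incident to $r$.

The definition of $\prec$ now gives $g(u')-g(u)\ge0$ and $g(v')-g(v)\le0$. As the edges lie in the same queue, we have
\[
g(v')-g(v)=\lambda\,\big(g(u')-g(u)\big),
\]
with $\lambda=b$ for binding edges and $\lambda=1$ for level edges. So $g(u)=g(u')$ and $g(v)=g(v')$. It follows that $g(e)=g(e')$, that $u<_Tu'$, and that $v'<_Tv$.

By Lemma~\ref{lem:opposite}, one of the two edges is a chord whose cycle strictly encloses all deep ends of the other. Since $\ell(e)=\ell(e')$, Property P.3 gives $g(e)\ne g(e')$, a contradiction.
\end{proof}

\section{The Grouping: Planar Graphs of Maximum Degree $\Delta$}
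\label{sec:general}

The degree bound enters our argument only through the number of children of a vertex. For an integer $b\ge2$, we call $G$ \emph{$b$-branching} if every vertex other than $r$ has at most $b$ children, and every deep end of a chord has at most $b-1$ children.

\begin{lemma}\label{lem:grouping}
If $G$ is $b$-branching, then $G$ is $b$-grouped.
\end{lemma}

We prove this lemma in three steps. We first construct the groups, then verify P.3, and finally verify P.1 and P.2.

\subsection{Step 1: Construction of the groups}
\label{sec:step1}

Along with the groups, we compute a rational \emph{value} $\varphi(f)\ge0$ for each face $f$. Layer $i$ reads this value with $i$ digits of precision in base $b$, and we write
\[
\varphi_i(f)=\lfloor b^i\,\varphi(f)\rfloor .
\]
Note that $\varphi_i(f)=\lfloor\varphi_{i+1}(f)/b\rfloor$. We say that a vertex $v$ \emph{sees} a face $f$ if $f$ is incident to a descendant of $v$.

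Initially, the outer face has value $0$, no other face has a value, and no vertex has a group. As long as there is an unprocessed face that has a value, we choose such a face $f$ of smallest value and \emph{process} it as follows.
\begin{enumerate}
\item[(S.1)] Every vertex $v$ that sees $f$ and has no group yet receives the group $g(v)=\varphi_{\ell(v)}(f)$.
\item[(S.2)] For every chord $e$ with $\fout(e)=f$, we set
\begin{equation}\label{eq:round}
\varphi(\fin(e))=\max\left\{\varphi(\fout(e)),\ \frac{g(e)+1}{b^{\ell(e)}}\right\}.
\end{equation}
\end{enumerate}
In S.2 both endvertices of $e$ are incident to $f$, so $g(e)$ is defined after S.1. Because $T^*$ is a spanning tree of the dual, every face receives a value exactly once and is eventually processed. Consequently, every vertex receives a group.

A value assigned in S.2 is at least the value of the face being processed. So the faces are processed in non-decreasing order of value. Each vertex takes its group from the first processed face that it sees, and therefore
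\begin{equation}\label{eq:min}
g(v)=\min\{\varphi_{\ell(v)}(f) : v\text{ sees }f\}.
\end{equation}
The next two steps use only~\eqref{eq:round} and~\eqref{eq:min}.

\subsection{Step 2: Chords are separated from their interiors}

\begin{lemma}\label{lem:separation}
The groups satisfy P.3.
\end{lemma}
\begin{proof}
Let $e$ be a chord, let $i=\ell(e)$, and let $w$ be a vertex of layer $i$ strictly inside $C_e$. A path that starts at $w$ and always proceeds to a child continues in layers greater than $i$. By~\eqref{eq:cycle}, it does not meet $C_e$. Hence all descendants of $w$ lie strictly inside $C_e$, and every face $f$ seen by $w$ belongs to the subtree of $T^*$ rooted at $\fin(e)$. By~\eqref{eq:round}, values do not decrease as we move away from the root of $T^*$. Thus
\[
\varphi(f)\ge\varphi(\fin(e))\ge\frac{g(e)+1}{b^i},
\]
that is, $\varphi_i(f)\ge g(e)+1$. Now~\eqref{eq:min} gives $g(w)\ge g(e)+1$.
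\end{proof}

\subsection{Step 3: Adjacent vertices have close groups}

This is the step in which the rounding in~\eqref{eq:round} matters.

\begin{lemma}\label{lem:window}
Let $G$ be $b$-branching, and let $v\ne r$ be a vertex of layer $i$. Then:
\begin{enumerate}
\item[(a)] every face $f$ incident to $v$ satisfies $\varphi_i(f)\in\{g(v),\,g(v)+1\}$;
\item[(b)] every child $c$ of $v$ satisfies $0\le g(c)-b\,g(v)\le2b-2$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction from the last layer towards the root, so we may assume that (a) holds for all children of $v$. For a face $f$ and a child $c$ of $v$, put
\[
h(f)=\varphi_{i+1}(f)-b\,g(v)
\qquad\text{and}\qquad
k(c)=g(c)-b\,g(v).
\]
Then $\varphi_i(f)=g(v)+\lfloor h(f)/b\rfloor$. By~\eqref{eq:min}, the minimum of $h$ over the faces seen by $v$ lies in $\{0,\dots,b-1\}$, and $k(c)$ is the minimum of $h$ over the faces seen by $c$. A face is seen by $v$ exactly if it is incident to $v$ or seen by a child of $v$. Hence $h(f)\ge0$ for all faces $f$ incident to $v$, and $k(c)\ge0$ for all children $c$. Moreover,
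\begin{equation}\label{eq:start}
h(f)\le b-1\text{ for some face $f$ incident to $v$,\quad or\quad}k(c)\le b-1\text{ for some child $c$.}
\end{equation}
It remains to prove the upper bounds $h(f)\le2b-1$ and $k(c)\le2b-2$.

Turn once around $v$, starting and ending at the edge of $T$ that leads from $v$ towards $r$. We meet all faces and all other edges incident to $v$ in a sequence
\[
f_0,\ e_1,\ f_1,\ \dots,\ e_m,\ f_m,
\]
where $m\ge0$ and a face may occur more than once. Each edge $e_j$ is of one of two kinds.

\begin{itemize}
\item Edge $e_j$ joins $v$ to a child $c$, in which case we call it a \emph{child edge}. Both $f_{j-1}$ and $f_j$ are incident to $c$. So statement (a) for $c$ gives
\begin{equation}\label{eq:child}
h(f_{j-1}),\ h(f_j)\in\{k(c),\,k(c)+1\}.
\end{equation}

\item Edge $e_j$ is a chord and $v$ is a deep end of it. Then $\ell(e_j)=i$ and $g(e_j)\le g(v)$. So~\eqref{eq:round} gives $h(\fout(e_j))\le h(\fin(e_j))\le\max\{h(\fout(e_j)),\,b\}$, and therefore
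\begin{equation}\label{eq:chord}
\max\{h(f_{j-1}),\,b\}=\max\{h(f_j),\,b\}.
\end{equation}
\end{itemize}

Let $d$ be the number of children of $v$. Put $t=b$ if an edge of the second kind occurs, and $t=b-1$ otherwise. Since $G$ is $b$-branching, in both cases we have
\[
t+d\le2b-1.
\]

Start at a face or child edge given by~\eqref{eq:start}, and move along the sequence towards one of its two ends. At any time, let $q$ be the number of child edges that we have left behind, including the starting element if it is a child edge. We claim that $h(f)\le t+q$ whenever we are at a face $f$, and that $k(c)\le t+q$ whenever we are at the edge to a child $c$.

At the start, $q=0$ and the claim follows from~\eqref{eq:start}. If we move from a face $f$ to the edge to a child $c$, then $q$ is unchanged and $k(c)\le h(f)$ by~\eqref{eq:child}. If we move from the edge to a child $c$ to a face $f$, then $q$ grows by one and $h(f)\le k(c)+1$ by~\eqref{eq:child}. Finally, suppose that we move from a face $f$ across an edge of the second kind to a face $f'$. Then $t=b$, and~\eqref{eq:chord} gives $h(f')\le\max\{h(f),b\}\le t+q$. This proves the claim.

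Every element of the sequence is reached in one of the two directions. At a face we have $q\le d$, and at a child edge we have $q\le d-1$. Hence $h(f)\le t+d\le2b-1$ and $k(c)\le t+d-1\le2b-2$, as required.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:grouping}]
Property P.3 is Lemma~\ref{lem:separation}, and P.1 is Lemma~\ref{lem:window}(b). For P.2, let $(u,v)$ be a level edge in layer $i\ge1$, and let $f$ be a face incident to it. By Lemma~\ref{lem:window}(a), both $g(u)$ and $g(v)$ belong to $\{\varphi_i(f)-1,\,\varphi_i(f)\}$.
\end{proof}

The two theorems now follow by counting children.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A vertex $v\ne r$ is joined to a parent by an edge of $T$, so it has at most $\Delta-1$ children. If $v$ is a deep end of a chord, then this chord is a second edge at $v$ that does not lead to a child, so $v$ has at most $\Delta-2$ children. Thus $G$ is $(\Delta-1)$-branching. Lemmas~\ref{lem:grouping} and~\ref{lem:layout} give $\Qn(G)\le2(\Delta-1)+1=2\Delta-1$.
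\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:special}]
A bipartite graph has no level edges, because $C_e$ has odd length for every level edge $e$. So the second part of Lemma~\ref{lem:layout} applies with $b=\Delta-1$ and gives $2\Delta-3$ queues.

Now let $G$ be maximal planar. We may assume that it has at least four vertices, so the neighbors of each vertex lie on a cycle that contains no other vertices. Suppose that $v\ne r$ has a child. A parent and a child of $v$ split this cycle into two paths. Each path leads from layer $\ell(v)-1$ to layer $\ell(v)+1$, and so it contains a vertex of layer $\ell(v)$. Hence $v$ has at most $\Delta-3$ children. Thus $G$ is $(\Delta-2)$-branching, and $\Qn(G)\le2(\Delta-2)+1=2\Delta-3$.
\end{proof}

\section{Time Complexity}
\label{sec:time}

As in~\cite{BFG19}, the group numbers may be exponentially large, so the cost of arithmetic has to be taken into account.

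\begin{theorem}\label{thm:time}
For a graph with $n$ vertices, the layouts of Theorems~\ref{thm:main} and~\ref{thm:special} can be computed in $\Oh(n^2\log n)$ time.
\end{theorem}
\begin{proof}
A planar embedding, the layers, the trees $T$ and $T^*$, and the order $<_T$ can be computed in linear time. We may assume that $b=\Oh(n)$, so that a digit in base $b$ fits into a machine word.

Every value is an integer multiple of $b^{-n}$. By~\eqref{eq:min} we have $g(e)\le\varphi_{\ell(e)}(\fout(e))$ for each chord $e$. So~\eqref{eq:round} increases a value by at most one, and all values are in $\Oh(n)$. Hence values and groups have $\Oh(n)$ digits in base $b$, and they can be compared, added, shifted and truncated in $\Oh(n)$ time.

We keep the unprocessed faces that have a value in a heap. To carry out S.1, we start at the vertices of the current face and search through parents. The search stops at vertices that already have a group, since their parents have one as well. Over the whole run, these searches take $\Oh(n)$ steps. Finally, we sort the vertices and compute the queue of each edge as in Lemma~\ref{lem:layout}. In total we perform $\Oh(n\log n)$ operations on values and groups.
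\end{proof}

\section{Open Problems}
\label{sec:open}

We have not determined the largest queue number of planar graphs of maximum degree $\Delta$ for any $\Delta\ge3$, and we do not claim that our bounds are tight. For $\Delta=3$ the answer is at least two, because of $K_4$, and at most five by Corollary~\ref{cor:cubic}. Does every planar graph of maximum degree three have a $2$-queue layout? In the bipartite case, this amounts to saving a single queue.

Our construction spends only two queues on level edges, which is optimal because a layer can induce any outerplanar graph. The dependence on $\Delta$ comes entirely from the binding edges. Can every planar graph be ordered layer by layer so that the level edges fit into two queues and the binding edges fit into a number of queues that does not depend on the degree?

\end{document}
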